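# Almost all Cayley graphs of fixed valency on finite simple groups are GRRs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix k ≥ 3. We prove that the proportion of k-valent Cayley graphs of a finite nonabelian simple group G that are graphical regular representations (GRRs) tends to 1 as |G| → ∞. The only exceptions occur for k = 3 and G = PSL₃(q) or PSU₃(q), where the limit is 1/4 or 1/2. This settles a conjecture of Spiga and proves a conjecture of Xia. We also determine which simple groups have a connected nonnormal cubic Cayley graph.

## 1. Introduction

Throughout, G is a finite nonabelian simple group. For S = S⁻¹ ⊆ G∖{1}, the graph Γ = Cay(G,S) joins g to sg for s ∈ S, and G acts on it by right multiplication. The graph is a *GRR* if Aut Γ = G, and *normal* if G ⊴ Aut Γ. The normaliser of G in Aut Γ is G ⋊ Aut(G,S), where Aut(G,S) is the stabiliser of S in Aut G [Go].

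### Previous results

**Proportions.** Spiga [Sp, Conjecture 1.4] conjectured that the proportion of cubic Cayley graphs of G that are GRRs tends to 1. The known partial results concern special connection sets in classical groups, built from an element of prescribed prime order and a random involution [XZZ, Xi]. Results related to the necessary condition Aut(G,S) = 1 appear in [LL, Hu, CT].

**Existence.** Xia [Xi, Conjecture 1.4] conjectured that, for each k ≥ 3, all but finitely many G have a k-valent GRR. Xia, Zheng and Zhou [XZZ] completed the case k = 3. For k ≥ 5, Xia [Xi] treated alternating groups and classical groups of sufficiently large rank. His method does not apply to k = 4.

**Cubic normality.** A connected nonnormal arc-transitive cubic Cayley graph exists exactly for G = A₄₇ [XFWX]. Without arc-transitivity, the candidates left by [FLWX, ZF] are A_{2^m−1} with m ≥ 3 and most families of Lie type in characteristic 2. Chen, Xia and Zhou [CXZ] constructed examples on A_{2^m−1} for all m ≥ 4.

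### New results

A connection set has *type* (a,b) if it consists of a inverse pairs of non-involutions and b involutions.

**Theorem A.** Fix a,b ≥ 0 with k = 2a+b ≥ 3. Choose elements x₁,…,x_a and involutions y₁,…,y_b of G independently and uniformly, and put S = {x_i^{±1}} ∪ {y_j}. The probability that Cay(G,S) is a k-valent GRR tends to 1 as |G| → ∞, except in these cases:

- (a,b) = (1,1) and G is PSL₂(q), PSL₃(q) or PSU₃(q);
- (a,b) = (2,0) and G = PSL₂(q).

In the exceptional cases no connection set of type (a,b) gives a GRR.

**Theorem B.** Fix k ≥ 3. Let π_k(G) be the proportion of inverse-closed k-subsets of G∖{1} that give GRRs. As |G| → ∞,

- π₃(G) = d/(d+3) + o(1) for G = PSL₃(q) with d = gcd(3,q−1), and for G = PSU₃(q) with d = gcd(3,q+1);
- π_k(G) = 1 − o(1) in all other cases.

Thus Spiga's conjecture fails for exactly two families and holds for all the others. Xia's conjecture holds for every k.

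**Theorem C.** G has a connected nonnormal cubic Cayley graph if and only if G ≅ A₄₇ or G ≅ A_{2^m−1} with m ≥ 4.

### Method

We start from an idea used by Du and Feng [DF] for tetravalent 2-arc-transitive graphs. If R is a soluble semiregular normal subgroup of Aut Γ, then |R| is the order of a vertex stabiliser of G on Γ/R. If that stabiliser is smaller than every nontrivial G-module, G centralises R.

In [DF] the stabiliser has order dividing 2⁴3⁶. In our setting vertex stabilisers are unbounded. We instead compare the stabiliser directly with the module (Lemma 3 and Proposition 4). The reduction through a minimal overgroup of G is standard; compare [FPW, MS]. We use the classification of finite simple groups.

## 2. Conventions and quoted results

The valency k is fixed, and "whp" means with probability tending to 1 as |G| → ∞. Passing to subsequences, we may assume in asymptotic arguments that G runs through one of three kinds of family:

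- alternating groups;
- *large rank*: classical groups whose natural module has dimension n → ∞, over arbitrary finite fields;
- *bounded rank*: groups of one fixed Lie type over F_q, with q → ∞.

Odd-dimensional orthogonal groups in characteristic 2 are regarded as symplectic groups.

**(Q1)** Each of the following generates G whp: two random elements [Di, KaL, LS1]; a random element and a random involution; three random involutions [LS2, LS3].

**(Q2)** A fixed nontrivial element of the free group of rank 2, evaluated at two random elements of G, is nontrivial whp [DPSS].

**(Q3)** Let X ≠ Alt(Ω) be a nonabelian simple primitive group on Ω with a regular subgroup H. Apart from finitely many X, either the point stabiliser is not nonabelian simple, or X = A_d and H has a composition factor A_{d−2} or A_{d−3}. This is read from [LPS, Theorem 1.1 and Tables 16.1–16.3].

**(Q4)** The following bounds are in [KL, §§5.2–5.4].

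- For G of Lie type, the least degree of a nontrivial representation outside the defining characteristic, divided by log|G|, tends to infinity (Landazuri–Seitz). Hence so does the least index of a proper subgroup divided by log|G|.
- In large rank, a nontrivial representation in the defining characteristic has degree at least n.
- For n ≥ 9, every nontrivial representation of A_n has degree at least n−2. The only proper subgroups of index less than n(n−1)/2 are the point stabilisers.

The facts we need about involutions are stated in Section 5.

## 3. Admissible subgroups

In this section S = S⁻¹ generates G, |S| = k, and Γ = Cay(G,S).

Call P ≤ G *admissible* if PSP = PS. In that case, joining Pg to Psg for s ∈ S defines a connected graph Σ_P on the right cosets of P, possibly with loops. The group G acts on Σ_P, faithfully if P ≠ G. The stabiliser P permutes the at most k cosets Ps. We call its orbits on them the *local orbits*. In particular,

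|P : P ∩ P^s| ≤ k for all s ∈ S.

Suppose G ≤ X ≤ Aut Γ and N ⊴ X. The N-orbit P of the vertex 1 is a block for G, so it is a subgroup. All vertices of P have neighbours in the same N-orbits, so P is admissible. Here Σ_P is the quotient graph Γ/N.

The first lemma is a standard type of argument.

**Lemma 1.** If Γ has no 4-cycle, then N acts faithfully on each of its orbits.

*Proof.* Let K(v) be the kernel of N on the orbit of v. These kernels are conjugate in X and have trivial intersection. If they are nontrivial, then K(u) ≠ K(v) for some adjacent u and v.

If K(v) fixed u, it would fix the whole N-orbit of u, being normal in N. This would force K(v) = K(u). So some α ∈ K(v) moves u, and likewise some β ∈ K(u) moves v. Then u, v, u^α, v^β is a 4-cycle. ∎

For the next three results, G ≤ PGL(V) is irreducible, where V has dimension n over a finite field F of characteristic p. Every p-subgroup of G lifts uniquely to a p-subgroup of GL(V), and we let it act on V through this lift. Let P be an admissible p-subgroup, and let U = C_V(P) ≠ 0 be its fixed space.

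**Lemma 2.** |P| ≤ (kⁿ)!.

*Proof.* Let P_r be the pointwise stabiliser of the ball of radius r about the vertex P of Σ_P, and put U_r = C_V(P_r). For s ∈ S we have P_{r+1} ≤ P_r ∩ P_r^s, so U_{r+1} ⊇ U_r + U_r s. By irreducibility, U_r increases strictly until it equals V. Hence P_{n−1} = 1, and P acts faithfully on a ball with at most kⁿ vertices. ∎

For v ∈ U, the subspace ⟨v⟩g depends only on the coset Pg. Call a local orbit Δ *good* if, for some nonzero v ∈ U, the sum of the lines ⟨v⟩s, one for each Ps ∈ Δ, is direct.

**Lemma 3.** If every local orbit is good, then |P| ≤ p^{n−1}.

*Proof.* We prove by induction on |Q| that

|Q| ≤ p^{n − dim C_V(Q)} for every Q ≤ P.

This is clear for Q = 1. Otherwise, by connectivity, Q fixes some vertex Pg of Σ_P and has an orbit Λ of size ℓ ≥ 2 on its neighbours. This orbit lies in Δg for some local orbit Δ. As Δ is good, V contains a direct sum M of ℓ lines which Q permutes as it permutes Λ.

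Let Q₀ be the kernel of Q on Λ. Being a p-group, Q₀ fixes M pointwise. A Q-fixed vector of M is determined by one component, so dim C_M(Q) ≤ 1. Hence

dim C_V(Q₀) ≥ dim C_V(Q) + ℓ − 1.

Also |Q:Q₀| is at most the p-part of ℓ!, which is at most p^{ℓ−1}. The inequality for Q now follows from that for Q₀. Take Q = P. ∎

Call S *sparse on V* if

Σ_{s∈S} dim(W ∩ Ws) ≤ 2 dim W

for every subspace W of dimension at most 4(k+1). This is a linear analogue of the property that small connected subgraphs of a random regular graph contain at most one cycle.

**Proposition 4.** If S is sparse on V, then |P| ≤ p^{n−1}.

*Proof.* We may assume P ≠ 1. By Lemma 3, it suffices to show that every local orbit is good.

*Step 1: an inequality.* Choose any lifts ŝ ∈ GL(V) of the elements s ∈ S. For a subspace E of dimension e ≤ 4, put

E_s = {u ∈ E : uŝ ∈ E} and c_s(E) = dim E_s.

Let ρ(E) be the dimension of the kernel of the map

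φ_E : ⊕_{s∈S} E/E_s → V/E, (u_s) ↦ Σ u_s ŝ.

The space W = E + Σ_s Es has dimension e + Σ_s(e − c_s(E)) − ρ(E). Since S = S⁻¹, the intersection W ∩ Ws contains E + Es, which has dimension 2e − c_s(E). Sparseness therefore gives

**(1)** 2ρ(E) + Σ_{s∈S} c_s(E) ≤ 2e.

We deduce:

**(2)** For v ≠ 0, the space of linear relations among the vectors vŝ (s ∈ S) has dimension at most 1.

Indeed, take E = ⟨v⟩ and c = Σ c_s(E). If c = 0, the relation space has dimension at most ρ(E) ≤ 1. If c ≥ 1, then (1) gives ρ(E) = 0 and c ≤ 2, and the relation space has dimension c−1.

*Step 2: an orbit that is not good.* Suppose Δ is such a local orbit, so |Δ| ≥ 2. Identify Δ with a subset of S by choosing one representative of each coset.

Let P̂ be the lift of P. Scalars have order prime to p, so the P̂-orbit of a coset P̂ŝ maps bijectively onto the P-orbit of Ps. We may therefore choose the lifts so that the cosets P̂ŝ (s ∈ Δ) form a P̂-orbit.

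For nonzero u ∈ U, the map s ↦ uŝ then extends to a P-homomorphism from the permutation module F^Δ to V. Its kernel is nonzero because Δ is not good, and is a line by (2). A P-invariant line is fixed pointwise, so this line consists of the constant vectors. Thus

**(3)** Σ_{s∈Δ} uŝ = 0 for all u ∈ U.

*Step 3: the case |Δ| ≥ 3.* Take a nonzero v ∈ U. The span of the vŝ (s ∈ Δ) is P-invariant, so it contains a nonzero vector v′ = Σ_{s∈Δ} λ_s vŝ of U. Put E = ⟨v,v′⟩ ≤ U.

We claim E_s = 0 for s ∈ Δ. If 0 ≠ u ∈ E_s, then uŝ is P-fixed. So the |Δ| vectors uŝ (s ∈ Δ) are all equal, contrary to (2).

By (3), ker φ_E contains the e-dimensional space of tuples that are constant on Δ and zero elsewhere. It also contains (λ_s v)_{s∈Δ}, which is not constant because v′ ≠ 0. Hence ρ(E) ≥ e+1, contrary to (1).

*Step 4: the case Δ = {s₁,s₂}.* Here p = 2, and (3) says uŝ₁ = uŝ₂ for all u ∈ U. This vector is P-fixed. Thus U is invariant under S₀ = {s₁^{±1}, s₂^{±1}}.

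Put σ(E) = Σ_{s∈S₀} c_s(E). For nonzero v ∈ U, put D(v) = ⟨v, vŝ₁⟩. For i = 1,2 we have v ∈ D(v)_{s_i} and vŝ₁ ∈ D(v)_{s_i⁻¹}. So σ(D(v)) ≥ 2 dim D(v), whether this dimension is 1 or 2.

Since 0 ≠ U ≠ V, some element of S does not preserve U. Let Δ′ ⊆ S represent its local orbit. No element of Δ′ preserves U, so Δ′ ∩ S₀ = ∅. As in Step 3, choose nonzero v,v′ ∈ U with v′ = Σ_{s∈Δ′} λ_s vŝ. Put D = D(v), D′ = D(v′) and E = D + D′.

We have E_s ⊇ D_s + D′_s and D_s ∩ D′_s = (D∩D′)_s. Applying (1) to D∩D′, we obtain

σ(E) ≥ σ(D) + σ(D′) − σ(D∩D′) ≥ 2 dim E.

Now (1) forces ρ(E) = 0, and E_s = 0 for all s ∉ S₀. But then (λ_s v)_{s∈Δ′} is a nonzero element of ker φ_E, a contradiction. ∎

For alternating groups we need one more fact.

**Lemma 5.** If G = A_n with n a power of 2 and n ≥ 6k², then no Sylow 2-subgroup P of G is admissible.

*Proof.* The group P is transitive and preserves a perfect matching 𝓜. Viewing the pairs of 𝓜 as transpositions, P contains the product of any two of them. We show that every Q ≤ P of index at most k determines 𝓜.

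For μ,μ′ ∈ 𝓜, write μ ∼ μ′ if μμ′ ∈ Q. This is a Q-invariant equivalence relation with at most k classes. Every Q-orbit on 𝓜 has size at least n/(2k). Hence every class has size at least n/(2k²) ≥ 3.

So each pair in 𝓜 is a cycle of at least two double transpositions in Q. A pair outside 𝓜 is a cycle of at most one double transposition preserving 𝓜. This recovers 𝓜 from Q.

If P were admissible, then P ∩ P^s would have index at most k in both P and P^s. This would give 𝓜^s = 𝓜 for all s ∈ S, contradicting ⟨S⟩ = A_n. ∎

## 4. Proof of Theorem C

The examples exist by [XFWX, CXZ], and [XFWX] deals with arc-transitive graphs. So let Γ = Cay(G,S) be connected, cubic, nonnormal and not arc-transitive. Put A = Aut Γ. The vertex stabiliser is a 2-group, so |A:G| is a power of 2. The soluble radical R of A meets G trivially, and is therefore a 2-group.

**G centralises R.** Assume R ≠ 1, and let P be the R-orbit of 1. It is an admissible 2-subgroup. The insoluble group G acts faithfully on Σ_P, so this graph has valency 3. Thus the three neighbours of any vertex of Γ lie in different R-orbits. By connectivity R is semiregular, and |P| = |R|.

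As P is not normal in G, its local orbits are {Ps₀} and {Ps₁,Ps₂}, and s₀ normalises P. Let V be any nontrivial irreducible F₂G-module, and put U = C_V(P). Then 0 ≠ U ≠ V and Us₀ = U.

If us₁ = us₂ for all u ∈ U, these vectors are P-fixed, and U is S-invariant. This is impossible. So vs₁ ≠ vs₂ for some v ∈ U. Distinct nonzero vectors over F₂ are independent, so both local orbits are good. Lemma 3 gives |R| = |P| < |V|.

Hence every G-composition factor of R is trivial. The elements of odd order in G therefore centralise R, and they generate G.

**A has a normal subgroup A_{2^m}.** Here we follow [DF]. Let M/R be a minimal normal subgroup of A/R. An insoluble subgroup of A/R normalised by GR/R must contain GR/R, since otherwise its order divides |A:G|. Apply this first to M/R and then to its simple factors. We find that M/R is simple and contains GR/R.

If M = G × R, then G ⊴ A, contrary to assumption. So GR/R has index 2^m > 1 in M/R. By Guralnick's classification [Gu], the only nonabelian simple subgroups of such an index in a simple group are A_{2^m−1} < A_{2^m}, with m ≥ 3.

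Let L be the last term of the derived series of M. The normal subgroup C_M(R) contains G, so it maps onto M/R and contains L. Thus L is a perfect central extension of A_{2^m} containing G. The Schur multiplier has order 2. In the double cover, double transpositions lift to elements of order 4, so the double cover cannot contain G. Hence L ≅ A_{2^m}.

**The case m = 3 does not occur.** Suppose L = A₈. The vertex stabiliser H = L₁ complements G = A₇, so it has order 8 and is regular on the eight points. It fixes one neighbour s₀ of the vertex 1 and interchanges the other two, s₁ and s₂. Let K be the kernel of this action.

The element s₀ normalises H. For i = 1,2, the group K = H ∩ H^{s_i} has index 2 in H^{s_i} and is the stabiliser there of a neighbour of s_i. So K = K^{s_i}. Consequently

L = ⟨H,S⟩ = ⟨N_L(H), N_L(K)⟩.

In each case below, both normalisers normalise a nontrivial subgroup of H. This contradicts the simplicity of L.

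- If K is cyclic, its involution is the only involution that is a square in H. It is fixed by both normalisers.
- If K ≅ C₂² and H ≅ C₄×C₂, then K is characteristic in H.
- If H ≅ C₂³, then |N_{S₈}(K)| ≤ |C_{S₈}(K)|·|Aut K| = 32·6. The normaliser of K in N_{S₈}(H) = AGL₃(2) already has order 192. So N_L(K) normalises H.
- If H is dihedral, then N_{S₈}(H) = H ⋊ Aut H. Inner automorphisms are even permutations of H. An outer automorphism that fixes the rotations and cyclically shifts the four reflections is odd. So N_L(H) = H ⋊ Inn H, which normalises K. ∎

## 5. Properties of a random connection set

From now on S is random, as in Theorem A.

### 5.1 Involutions

Let I be the number of involutions of G. Let 𝓘 be the set of involutions of Aut G, put J = |𝓘|, and let 𝓡 be a set of representatives of the G-classes in 𝓘. For α ∈ 𝓘, define:

- j(α), the number of elements of G inverted by α;
- f(α), the proportion of the involutions of G that are fixed by α;
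- ι(α), the proportion of the elements of C_G(α) that are involutions.

Since α inverts x exactly when (αx)² = 1, the number j(α) is at most one more than the number of involutions in the coset Gα. In particular j(α) ≤ J+1.

We use the following standard facts. They come from the bounds in [LS2, §4] and [LLS, Proposition 1.3], and the lists of involution classes and centralisers in [AS], [GLS, §§4.5, 4.9] and [BG, Chapter 3]. For alternating groups they are elementary. Lie types include twisted forms.

**(F1)** We have I ≥ |G|^{1/2−o(1)}, |𝓡| = |G|^{o(1)} and |Aut G| = |G|^{1+o(1)}. There are at most |G|^{7/9+o(1)} automorphisms of order 3. Also J ≤ |G|^{2/3+o(1)}, and J ≤ |G|^{5/8+o(1)} unless G = PSL₂(q).

**(F2)** For alternating groups and in large rank, J = |G|^{1/2+o(1)}. Moreover each C_G(α) has a nonabelian simple section of order at least |G|^c, for an absolute constant c > 0.

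**(F3)** For PSL₂(q) we have I ≍ q², J = O(q²) and f(α) = O(q⁻¹). For PSL₃(q) and PSU₃(q) we have I ∼ q⁴, J = O(q⁵) and f(α) = O(q⁻²).

**(F4)** For the other families of bounded rank, |𝓡| = O(1) and |G| = O(I²). There are O(I) inner-diagonal involutions, and J = O(q^t I), where:

| G | PSL_n, PSU_n | type D_ℓ, ℓ ≥ 5 odd | type E₆ | all others |
|---|---|---|---|---|
| t | ⌊(n−1)/2⌋ | 1 | 2 | 0 |

Each C_G(α) has a section PSL₂(q₀) or Sz(q₀) with q₀ ≥ √q, unless it is a Sylow 2-subgroup of Sz(q) or of Sp₄(q) with q even. In those two cases ι(α) = O(1/q).

If t > 0 and α is not inner-diagonal, there are two possibilities. If α is a field or graph-field automorphism, C_G(α) has a section of the same Dynkin type as G over F_{√q}. If α is a graph automorphism, C_G(α) has the following section:

- PSp₄(q), for types D_ℓ and E₆;
- a symplectic or orthogonal group over F_q with at least t² positive roots, for PSL_n and PSU_n with n ≥ 5;
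- PSp₄(q), PΩ₄^±(q), or the affine group q²:SL₂(q) with q even, for PSL₄ and PSU₄.

**Lemma 6.**

(i) Σ_{α∈𝓘} f(α)/I → 0.

(ii) Σ_{α∈𝓘} j(α)f(α)/|G| → 0, provided G is not PSL₂(q), PSL₃(q) or PSU₃(q).

*Proof.* For the three excluded families, (i) follows from (F3). In general, grouping terms into G-classes turns the two sums into

(|G|/I²) Σ_{α∈𝓡} ι(α) and Σ_{α∈𝓡} j(α)ι(α)/I.

For a finite group C, let cp(C) be its number of conjugacy classes divided by |C|. The Frobenius–Schur formula and Cauchy–Schwarz show that the proportion of involutions in C is at most cp(C)^{1/2}. Also cp does not decrease on passing to a subgroup or quotient [Ga]. Hence

ι(α) ≤ cp(L)^{1/2} for every section L of C_G(α).

By [FG], cp(L) ≤ |L|^{−1/2} for large simple L. Also cp(L) = O(q₀^{−2ν}) for an untwisted or Steinberg group of bounded rank over F_{q₀} with ν positive roots. The group q²:SL₂(q), for q even, has 2q+1 irreducible characters by Clifford theory, so its cp is O(q⁻⁴).

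For alternating groups and in large rank, we get ι(α) ≤ |G|^{−c/4}. All other factors in the two sums are at most |G|^{o(1)}.

In bounded rank, (F4) gives ι(α) → 0. This proves (i), and deals with all terms of (ii) having j(α) = O(I). For the remaining terms we need q^t ι(α) → 0. The sections in (F4) give:

- ι(α) = O(q⁻⁴) for types D_ℓ and E₆, where t ≤ 2;
- ι(α) = O(q^{−n(n−1)/4}) for field and graph-field automorphisms of linear groups;
- ι(α) = O(q^{−t²}) for graph automorphisms of linear and unitary groups with n ≥ 5, where t ≥ 2;
- ι(α) = O(q⁻²) for graph automorphisms with n = 4, where t = 1.

Each bound suffices. ∎

### 5.2 Automorphisms and short cycles

**Lemma 7.** Outside the exceptional cases of Theorem A, whp S has type (a,b), generates G, and satisfies Aut(G,S) = 1.

*Proof.* The first assertion holds because I → ∞ and I/|G| → 0. The second is (Q1).

If Aut(G,S) ≠ 1, it contains an element α of prime order r ≤ k, which permutes S nontrivially. There are O(1) possible permutations. For each one, we sum over α the probability that α induces it. For fixed α, the conditions on different orbits of generators, taken up to inversion, are independent. We use (F1) throughout.

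If r is odd, α cyclically permutes r generators up to inversion. This has probability O(I^{−(r−1)}). The sum is at most |G|^{7/9−1+o(1)} for r = 3, and at most |G|^{1−2+o(1)} for r ≥ 5.

Let r = 2. We treat the following cases in order, each time assuming that the earlier ones do not occur.

1. *α fixes some x_i.* The probabilities |C_G(α)|/|G| sum to |𝓡|. In addition, α inverts or interchanges other generators, which has probability at most |G|^{−1/3+o(1)}. The total is o(1).

2. *α interchanges two of the x_i, up to inversion.* The total is O(J/|G|) = o(1).

3. *α interchanges two of the y_j.* Since k ≥ 3, it also interchanges another such pair, inverts some x_i, or fixes some y_j. The respective totals are O(J/I²), O(J²/(I|G|)) and O(Σ f(α)/I). All are o(1), the last by Lemma 6(i).

4. *α inverts every x_i and fixes every y_j, with a ≥ 1.* The total is Σ_α (j(α)/|G|)^a f(α)^b. By (F3), this is O(q^{2−a−b}) for PSL₂(q), and O(q^{5−3a−2b}) for PSL₃(q) and PSU₃(q). These bounds tend to 0 outside the exceptional cases. For other groups, the total is O(J³/|G|²) = o(1) if a ≥ 2. If a = 1, then b ≥ 1 and Lemma 6(ii) applies. ∎

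**Lemma 8.** Whp Cay(G,S) has no 4-cycle.

*Proof.* A 4-cycle gives a relation of length 4 that is cyclically reduced, with each y_j regarded as its own inverse. There are O(1) such words.

If some generator occurs exactly once, the relation has probability at most 1/I. Otherwise at most two generators occur. Words in the x_i alone are covered by (Q2). The remaining words have the form y x^{±1} y x^{±1} or (yy′)², up to cyclic permutation.

A relation of the first kind makes ⟨x,y⟩ abelian or dihedral, which has probability o(1) by (Q1). The second says that two random involutions commute, which has probability o(1) by Lemma 6(i). ∎

### 5.3 Sparseness

**Lemma 9.** In large rank, whp S is sparse on the natural module V.

*Proof.* Let V have dimension n over F. All subspaces counted below have dimension at most 4(k+1), and implied constants depend only on k. Fix ε > 0 with ε(8k+9) ≤ 1/4.

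Every G-orbit on c-dimensional subspaces has size at least |F|^{cn−O(1)}. Indeed, by Witt's lemma, the orbit of an independent c-tuple under the full isometry group consists of all independent tuples on which the form takes the same values. (In the linear case, use GL(V) and the zero form.) There are at least |F|^{cn−O(1)} such tuples. Passing to G and to subspaces loses a factor |F|^{O(1)}.

Fix a subspace W. It has |F|^{O(1)} subspaces, so for a random element x,

**(4)** Pr[dim(W∩Wx) = c] ≤ |F|^{−cn+O(1)}.

Call an involution *balanced* if every eigenspace of a lift to GL(V) has dimension at most (1/2+ε)n. An involution with an eigenspace of codimension r < n/2 has at most |G|^{2r(n−r)/n²+o(1)} conjugates, by the centraliser orders in [BG, Chapter 3]. So there are at most |G|^{1/2−2ε²+o(1)} unbalanced involutions. By (F1), whp every y_j is balanced. Condition on their conjugacy classes.

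A lift of a balanced involution y has scalar square. An invariant subspace can therefore be built in steps of dimension 1 or 2. A step of dimension 1 chooses an eigenvector in the quotient, in at most |F|^{(1/2+ε)n+O(1)} ways. An irreducible step of dimension 2 is determined by one vector, giving at most |F|ⁿ choices.

Hence y has at most |F|^{(1/2+ε)cn+O(1)} invariant c-dimensional subspaces. Dividing by the orbit size bounds the probability that a random conjugate of y preserves a given such subspace. Since W∩Wy is y-invariant,

**(5)** Pr[dim(W∩Wy) = c] ≤ |F|^{−(1/2−ε)cn+O(1)}.

Let w = dim W. In the sum defining sparseness, x_i and x_i⁻¹ contribute equally. By (4), (5) and independence, that sum is at least 2w+1 with probability at most

|F|^{−(1/2−ε)(2w+1)n+O(1)}.

There are at most |F|^{wn} choices of W. The total failure probability is therefore at most |F|^{−n/4+O(1)}. ∎

### 5.4 The overgroup A_{n+1}

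**Lemma 10.** Let G = A_n be embedded naturally in S_{n+1}. Whp there is no regular subgroup H ≤ S_{n+1} with |H : H∩H^s| ≤ k for all s ∈ S.

*Proof.* Put d = n+1. There are d^{O((log d)²)} groups of order d up to isomorphism [Py]. Isomorphic regular subgroups are conjugate, so there are at most d!·d^{O((log d)²)} choices of H.

Fix H, and suppose |H : H∩H^g| ≤ k. Then g conjugates some subgroup K ≤ H of index at most k into H. The element g is determined by a list of at most log₂d generators of K, their conjugates under g, and the images under g of one point from each of the at most k orbits of K. So there are d^{O(log d)} possible g.

Thus at most |G|^{1+o(1)} tuples (x_i,y_j) admit such an H. The total number of tuples is |G|^a I^b ≥ |G|^{3/2−o(1)}. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

Consider first the exceptional cases. A GRR of G is connected. Every generating pair of PSL₂(q) is simultaneously inverted by an automorphism [Si]. The same holds for a generating pair of PSL₃(q) or PSU₃(q) that contains an involution [BC]. So in these cases there is no GRR of the given type.

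In all other cases, we may assume that G is large and that S satisfies the conclusions of Lemmas 7–10, where applicable. Suppose that Γ = Cay(G,S) is not a GRR.

Choose X ≤ Aut Γ containing G as a maximal subgroup. Since Aut(G,S) = 1, we have

**(6)** N_X(G) = G.

As G is simple, it is core-free in X. So X is a primitive permutation group on the cosets of G, and the vertex stabiliser H = X₁ is a regular subgroup in this action. By connectivity, every prime divisor of |H| is at most k. Also |H : H∩H^s| ≤ k for s ∈ S.

**Case 1: X is simple.** By (Q3) and the bound on the prime divisors of |H|, the group X is the full alternating group on the cosets of G. Thus G = A_n is naturally embedded in X = A_{n+1}. This contradicts Lemma 10.

Otherwise, let N ≠ X be a minimal normal subgroup of X. Maximality and simplicity of G give X = N ⋊ G, so |N| = |H|. Let P be the N-orbit of the vertex 1. Then P is admissible, and N acts faithfully on P by Lemmas 1 and 8.

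**Case 2: N = T₁×⋯×T_ℓ with the T_i nonabelian simple.** Only finitely many simple groups have all prime divisors at most k, so |T₁| is bounded.

Choose a minimal collection of factors, say T₁,…,T_r, whose product is transitive on P. By minimality, the orbit size of T₁⋯T_i at least doubles at each step. So |P| ≥ 2^r. The product of the other factors centralises a transitive group and is therefore semiregular. So |P| ≥ 2^{ℓ−r}. It follows that ℓ ≤ 2log₂|G|.

The group G permutes the factors transitively, so G₀ = N_G(T₁) has index ℓ. By (Q4), either G₀ = G, or G = A_n and G₀ = A_{n−1}. In both cases G₀ is a large simple group, so it centralises T₁.

A nonidentity element of T₁ therefore has exactly one G-conjugate in each factor. The product of these conjugates is a nonidentity element of N centralised by G. This contradicts (6).

**Case 3: N is elementary abelian of order p^m.** A faithful transitive abelian group is regular, so P is an admissible subgroup of order p^m. In particular m ≤ log₂|G|. By (6), G acts nontrivially on N, so G embeds in GL_m(p). By (Q4), G is alternating or of Lie type in characteristic p.

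- In bounded rank, G has a faithful irreducible projective representation of bounded dimension in characteristic p. Lemma 2 bounds |P| = |N|. Since G embeds in Aut N, this bounds |G|, a contradiction.

- In large rank, Lemma 9 and Proposition 4 give m ≤ n−1, whereas (Q4) gives m ≥ n.

- If G = A_n, then m ≥ n−2 and p^m divides n!/2. By Legendre's formula, p = 2, n is a power of 2, and P is a Sylow 2-subgroup. This contradicts Lemma 5.

Every case is impossible, so Γ is a GRR. ∎

### Proof of Theorem B

Conditioned on having type (a,b), the random set of Theorem A is uniform among the connection sets of that type. The number of these sets is

(1+o(1)) |G|^a I^b / (2^a a! b!).

There are boundedly many types with 2a+b = k. If none is exceptional, Theorem A gives π_k(G) → 1.

For PSL₂(q), the number of sets of type (a,b) has order of magnitude q^{3a+2b} = q^{2k−a}. Almost all sets therefore have the nonexceptional type (0,k), and again π_k(G) → 1.

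Finally, let k = 3 and let G be PSL₃(q) or PSU₃(q). Then I ∼ q⁴ and |G| ∼ q⁸/d. There are asymptotically q⁸/6 sets of type (0,3), almost all of which give GRRs. There are asymptotically q⁸/(2d) sets of type (1,1), none of which does. Hence

π₃(G) = (1/6)/(1/6 + 1/(2d)) + o(1) = d/(d+3) + o(1). ∎

**Remark.** Wherever the limit in Theorem B is 1, it is also 1 when connected graphs are counted up to isomorphism. Two GRRs of G are isomorphic only if their connection sets lie in the same Aut G-orbit, and every generating k-set has at least |Aut G|/k! images under Aut G.

## References

[AS] M. Aschbacher, G. Seitz, Involutions in Chevalley groups over fields of even order, *Nagoya Math. J.* 63 (1976).

[BC] A. Breda d'Azevedo, D. Catalano, Strong map-symmetry of SL(3,K) and PSL(3,K) for every finite field K, *J. Algebra Appl.* 20 (2021).

[BG] T. Burness, M. Giudici, *Classical Groups, Derangements and Primes*, Cambridge, 2016.

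[CT] J. Chen, Y. X. Tang, Proportion of chiral maps with automorphism group S_n and A_n, arXiv:2603.08129.

[CXZ] J. Chen, B. Xia, J.-X. Zhou, An infinite family of cubic nonnormal Cayley graphs on nonabelian simple groups, arXiv:1612.01818.

[DF] J.-L. Du, Y.-Q. Feng, Tetravalent 2-arc-transitive Cayley graphs on non-abelian simple groups, arXiv:1701.01180.

[Di] J. Dixon, The probability of generating the symmetric group, *Math. Z.* 110 (1969).

[DPSS] J. Dixon, L. Pyber, Á. Seress, A. Shalev, Residual properties of free groups and probabilistic methods, *J. Reine Angew. Math.* 556 (2003).

[FG] J. Fulman, R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, *Trans. Amer. Math. Soc.* 364 (2012).

[FLWX] X. G. Fang, C. H. Li, J. Wang, M. Y. Xu, On cubic Cayley graphs of finite simple groups, *Discrete Math.* 244 (2002).

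[FPW] X. G. Fang, C. Praeger, J. Wang, On the automorphism groups of Cayley graphs of finite simple groups, *J. London Math. Soc.* 66 (2002).

[Ga] P. Gallagher, The number of conjugacy classes in a finite group, *Math. Z.* 118 (1970).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Go] C. Godsil, On the full automorphism group of a graph, *Combinatorica* 1 (1981).

[Gu] R. Guralnick, Subgroups of prime power index in a simple group, *J. Algebra* 81 (1983).

[Hu] H. Y. Huang, Base sizes of primitive groups of diagonal type, arXiv:2303.14290.

[KaL] W. Kantor, A. Lubotzky, The probability of generating a finite classical group, *Geom. Dedicata* 36 (1990).

[KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.

[LL] D. Leemans, M. Liebeck, Chiral polyhedra and finite simple groups, *Bull. London Math. Soc.* 49 (2017).

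[LLS] R. Lawther, M. Liebeck, G. Seitz, Fixed point ratios in actions of finite exceptional groups of Lie type, *Pacific J. Math.* 205 (2002).

[LPS] M. Liebeck, C. Praeger, J. Saxl, Regular subgroups of primitive permutation groups, *Mem. Amer. Math. Soc.* 203 (2010).

[LS1] M. Liebeck, A. Shalev, The probability of generating a finite simple group, *Geom. Dedicata* 56 (1995).

[LS2] M. Liebeck, A. Shalev, Classical groups, probabilistic methods, and the (2,3)-generation problem, *Ann. of Math.* 144 (1996).

[LS3] M. Liebeck, A. Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, *J. Algebra* 184 (1996).

[MS] J. Morris, P. Spiga, Asymptotic enumeration of Cayley digraphs, *Israel J. Math.* 242 (2021).

[Py] L. Pyber, Enumerating finite groups of given order, *Ann. of Math.* 137 (1993).

[Si] D. Singerman, Symmetries of Riemann surfaces with large automorphism group, *Math. Ann.* 210 (1974).

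[Sp] P. Spiga, Cubic graphical regular representations of finite non-abelian simple groups, *Comm. Algebra* 46 (2018).

[XFWX] S. J. Xu, X. G. Fang, J. Wang, M. Y. Xu, On cubic s-arc transitive Cayley graphs of finite simple groups, *European J. Combin.* 26 (2005); 5-arc transitive cubic Cayley graphs on finite simple groups, *ibid.* 28 (2007).

[Xi] B. Xia, Graphical regular representations of (2,p)-generated groups, arXiv:2304.00541.

[XZZ] B. Xia, S. Zheng, S. Zhou, Cubic graphical regular representations of some classical simple groups, arXiv:2201.08021.

[ZF] C. Zhang, X. G. Fang, A note on the automorphism groups of cubic Cayley graphs of finite simple groups, *Discrete Math.* 310 (2010).
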